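# Integrability of spinor models in two dimensions and of their $\mathbb Z_2$-reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the integrability of massless spinor models in two dimensions with an arbitrary quartic coupling. The flavour algebra may have several simple factors and a centre. For each factor of rank at least two, the following are equivalent: i) one higher symmetry or conservation law, of any order; ii) solvability of a finite linear system built from the coupling constants; iii) a Lax pair with spectral parameter; iv) an infinite series of conservation laws. We deduce that Gerdjikov's $\mathbb Z_2$-reduced Nambu–Jona-Lasinio–Vaks–Larkin, Gross–Neveu and Zakharov–Mikhailov models have no higher symmetries for simple algebras of rank at least two. We also determine which skew-symmetric terms on the fixed subalgebra make them integrable.

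## I. Introduction

Zakharov and Mikhailov [1] found Lax pairs for the two-dimensional Nambu–Jona-Lasinio–Vaks–Larkin (NJLVL) and Gross–Neveu (GN) models [2], and for a third family (ZM) related to $so(N)$. Gerdjikov [3] applied the reduction group [4] to these pairs and proposed three families of $\mathbb Z_2$-reduced models with a second coupling constant.

Other integrable couplings are known. Cherednik [5] treated the anisotropic $su(2)$ case. Skew-symmetric classical $r$-matrices [6] give integrable quartic interactions [7], and decompositions of loop algebras give related chiral systems [8]. These are sufficient conditions. To our knowledge, necessary conditions have been obtained only within a fixed ansatz for the Lax pair; see [9] for the closely related $\lambda$-models. For quantum spin chains, a finite test was recently proved to be sufficient, and in the isotropic case also necessary [10].

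Our aim is to decide integrability from the coupling constants, with no ansatz and no bound on the order of the conservation laws. The answer also corrects [3]. The reduced Lax pair proposed there imposes an extra constraint on the fields, and in rank at least two the models are not integrable unless a further term is added.

Section II introduces the models and states the main theorem. In Section III we attach a Lie algebra to every coupling. Section IV proves that the condition is necessary, and Section V constructs the Lax pair and the conservation laws. Section VI treats the $\mathbb Z_2$-reductions.

## II. Preliminaries

Let $\xi,\eta$ be light-cone coordinates. The general Lorentz-invariant quartic model that is invariant under separate phase rotations of $\phi\in\mathbb C^N$ and $\psi\in\mathbb C^{N'}$ is

$$\mathcal L=i\phi^\dagger\phi_\eta+i\psi^\dagger\psi_\xi+\sum_s(\phi^\dagger\Gamma_s\phi)(\psi^\dagger\Gamma'_s\psi),\tag{1}$$

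with Hermitian $\Gamma_s,\Gamma'_s$. Put $U=i\phi\phi^\dagger$, $V=i\psi\psi^\dagger$, $\langle x,y\rangle=-\operatorname{tr}xy$ and $Rv=\sum_s\langle i\Gamma_s',v\rangle\, i\Gamma_s$. The equations of motion are $\phi_\eta=(RV)\phi$ and $\psi_\xi=(R^TU)\psi$. Hence the currents obey the closed system

$$E\equiv U_\eta-[RV,U]=0,\qquad E'\equiv V_\xi-[SU,V]=0,\qquad S=R^T.\tag{2}$$

We study (2) for $U\in\mathfrak g$, $V\in\mathfrak g'$ and a linear map $R:\mathfrak g'\to\mathfrak g$. As in [1,3], $U$ and $V$ lie on fixed adjoint orbits $\mathcal O$ and $\mathcal O'$. There are two classes.

**i) Compact models.** Here $\mathfrak g,\mathfrak g'$ are compact Lie algebras with invariant scalar products. This class contains (1), the NJLVL and ZM models, and the principal chiral field.

**ii) GN-type models.** Here $\mathfrak g=\mathfrak g'=sp(2N,\mathbb R)$ with $N\ge2$ and $\langle x,y\rangle=\operatorname{tr}xy$. The currents are $U=\phi\,\omega(\phi,\cdot)$ and $V=\pm\psi\,\omega(\psi,\cdot)$, where $\omega$ is the symplectic form and $\phi,\psi\in\mathbb R^{2N}\setminus0$. We identify $T_U\mathcal O$ with $\mathbb R^{2N}$. The function $I=\omega(\phi,\phi_\xi)$ satisfies $I_\eta=0$.

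We assume throughout:

**(N)** The orbits span $\mathfrak g$ and $\mathfrak g'$, the image of $R$ generates $\mathfrak g$, and the image of $S$ generates $\mathfrak g'$.

In class i) this can always be arranged. If the image of $R$ generates a proper subalgebra, project $U$ onto it and fix the orbit of the projection. The discarded components do not enter $SU$ and obey linear equations. If $\mathcal O$ spans a proper ideal, restrict to that ideal. Do the same for $V$ and repeat; each step lowers the dimension.

Thus $\mathfrak g=\mathfrak z\oplus\mathfrak g_1\oplus\mathfrak g_2\oplus\cdots$, with simple ideals $\mathfrak g_i$ and a centre of dimension at most one. The components $U^{(i)}\in\mathfrak g_i$ are nonzero. The centre accounts for constant external fields.

A *local function* is a smooth function of finitely many $U_k=\partial_\xi^kU$ and $V_k=\partial_\eta^kV$, defined on an open set. A *symmetry* is a pair of local functions $F\in T_U\mathcal O$, $G\in T_V\mathcal O'$ such that, on solutions,

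$$D_\eta F=[RV,F]+[RG,U],\qquad D_\xi G=[SU,G]+[SF,V].\tag{3}$$

For $k\ge1$ let $\mathcal T^k$ be the space of vector fields in the variables $U_k,U_{k+1},\dots$. In class ii) we also require them to annihilate every $D_\xi^mI$, so dependence on these trivial integrals is not counted. The map $Y\mapsto YU_k$ identifies $\mathcal T^k/\mathcal T^{k+1}$ with a space $H=\bigoplus H_i$. In class i), $H_i=[\mathfrak g_i,U]$. In class ii), $H=\{y:\omega(\phi,y)=0\}$.

A symmetry has *order* $n$ if $\mathcal T^{n+1}F=0$ and $\mathcal T^nF\ne0$. Its *leading coefficient* $A:H\to T_U\mathcal O$ is given by $A(YU_n)=YF$ for $Y\in\mathcal T^n$. We call the symmetry *higher for* $\mathfrak g_i$ if $n\ge2$ and $A|_{H_i}\ne0$. Symmetries in the $\eta$-direction are treated by exchanging the roles of $U$ and $V$.

Write $U=gJg^{-1}$ and $V=g'J'g'^{-1}$. Locally, (2) is the Euler–Lagrange system of $\langle J,g^{-1}g_\eta\rangle+\langle J',g'^{-1}g'_\xi\rangle-\langle U,RV\rangle$. By Noether's theorem [11], every local conservation law is equivalent to an identity

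$$\partial_\eta\varrho-\partial_\xi\jmath=\langle q,E\rangle-\langle p,E'\rangle,\tag{4}$$

and then $F=[U,q]$, $G=[p,V]$ is a symmetry. We call the conservation law higher if this symmetry is higher. Finally, put $[x,y]_r=[rx,y]+[x,ry]$.

**Theorem 1.** *Let $\mathfrak f=\mathfrak g_i$ have rank at least two. The following are equivalent.*

*a) There is a symmetry that is higher for $\mathfrak f$.*

*b) There is a conservation law that is higher for $\mathfrak f$.*

*c) There are a skew-symmetric operator $r$ on $\mathfrak g$ and a linear map $S':\mathfrak f\to\mathfrak g'$ such that*

$$[Sx,Sy]=S[x,y]_r+S'[x,y]\qquad\text{for all }x\in\mathfrak f,\ y\in\mathfrak g.\tag{5}$$

*d) There are linear maps $w:\mathfrak g\to\mathfrak f$ and $\beta:\mathfrak g'\to\mathfrak f$, meromorphic in $z$ near $0$, with $w(x)=x^{(i)}/z+O(1)$ and $\beta=O(1)$, such that the Lax pair $\Psi_\xi=w(U)\Psi$, $\Psi_\eta=\beta(V)\Psi$ is compatible on all solutions. Equivalently,*

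$$[wx,\beta v]=w[x,Rv]+\beta[Sx,v].\tag{6}$$

*e) There are conservation laws of arbitrarily large order that are higher for $\mathfrak f$.*

*The implications b) ⇒ a) ⇒ c) also hold for factors of rank one.*

For given couplings, (5) is a finite linear system for $r$ and $S'$. It is a classical analogue of the Sutherland equation used in [10].

**Remark 1.** Take several copies of one compact simple algebra of rank at least two, coupled by $\sum c_{ij}\langle U^{(i)},V^{(j)}\rangle$ with all $c_{ij}\neq0$. Averaging over the diagonal group makes the blocks of $r$ scalar, and (5) becomes $c_{ij}c_{kj}=r_{ik}(c_{ij}-c_{kj})$ for $k\ne i$. Hence a higher symmetry exists exactly when $c_{ij}=1/(a_i-b_j)$. These are the multi-pole systems of [1].

We use three known facts about a simple factor $\mathfrak f$ of rank at least two. Let $\mathfrak X$ be the kernel of the commutator $\Lambda^2\mathfrak f\to\mathfrak f$.

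- **(F1)** The real module $\mathfrak X$ is irreducible and not isomorphic to $\mathfrak f$ [12].
- **(F2)** The algebra $z\mathfrak f[z]$ is the free Lie algebra on $z\mathfrak f$ modulo the ideal generated by $\mathfrak X$ [13].
- **(F3)** The equivariant bilinear maps $\mathfrak f\times\mathfrak f\to\mathfrak f$ are spanned by the commutator and a symmetric product $d$. For $su(N)$, $d(x,y)$ is the traceless part of $i(xy+yx)$. Otherwise $d=0$.

## III. The characteristic algebra

We combine the ideas of prolongation algebras and characteristic Lie algebras [14] with the Drinfeld double [15].

Let $\mathfrak B$ be the free Lie algebra on the vector space $\mathfrak g'$, with generators $\mathsf b(v)$. Let $\pi:\mathfrak B\to\mathfrak g$ be the homomorphism with $\pi\mathsf b(v)=Rv$. It is onto by (N).

On the generators take the cobracket dual to the commutator of $\mathfrak g'$, and extend it to $\mathfrak B$ as a 1-cocycle. The co-Jacobi identity holds, since its left side is a cocycle vanishing on the generators. The double $\mathfrak B^*\oplus\mathfrak B$ is then a Lie algebra with an invariant form $(\,,)$, in which both summands are isotropic subalgebras. Restriction to the generators is a homomorphism $\sigma:\mathfrak B^*\to\mathfrak g'$.

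Define $\mathsf a(x)\in\mathfrak B^*$ by $(\mathsf a(x),b)=\langle x,\pi b\rangle$, so that $\sigma\mathsf a(x)=Sx$. Invariance of the form gives

$$[\mathsf a(x),b]=\mathsf a([x,\pi b])+\partial_xb,\qquad \partial_xb\in\mathfrak B,\qquad \partial_x\mathsf b(v)=\mathsf b([Sx,v]).\tag{7}$$

Therefore, for every coupling,

$$\partial_\eta\mathsf a(U)-\partial_\xi\mathsf b(V)+[\mathsf a(U),\mathsf b(V)]=\mathsf a(E)-\mathsf b(E').\tag{8}$$

Let $\mathfrak A^k$ be spanned by the commutators of at most $k$ elements $\mathsf a(x)$. Put $\mathfrak A=\bigcup\mathfrak A^k$ and $\mathfrak L=\mathfrak A\oplus\mathfrak B$. For $k\ge0$ define

$$\mathfrak L_{-k}=\mathfrak A^k\oplus\mathfrak B,\qquad\mathfrak L_k=\{b\in\mathfrak B:(b,\mathfrak A^k)=0\}.$$

Then $\mathfrak L_1=\ker\pi$, and $\mathfrak L_{k+1}=\{b\in\mathfrak L_k:\partial_xb\in\mathfrak L_k\text{ for all }x\}$ for $k\ge1$.

We have $[\mathfrak L_k,\mathfrak L_m]\subset\mathfrak L_{k+m}$. For $k\le0$ this follows from (7), by induction and invariance of the form. For $k,m>0$ it follows by induction on $k+m$ from the Leibniz rule for $\operatorname{ad}\mathsf a(x)$.

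We identify $\Lambda^2\mathfrak g$ with the skew operators by $(x\wedge y)u=\langle x,u\rangle y-\langle y,u\rangle x$. For $b\in\mathfrak B$ put $t_bx=\pi\partial_xb$. Then

$$\langle t_bx,y\rangle=-(b,[\mathsf a(x),\mathsf a(y)]).\tag{9}$$

Up to sign, $t_b$ is the image of the cobracket of $b$ under $\pi\otimes\pi$. So $b\mapsto t_b$ is a 1-cocycle with values in $\Lambda^2\mathfrak g$, and

$$\mathfrak t=\{t_b:b\in\mathfrak L_1\}\cong\mathfrak L_1/\mathfrak L_2$$

is a $\mathfrak g$-submodule. Let $\mathfrak t_i=\mathfrak t\cap(\mathfrak g_i\wedge\mathfrak g)$. This is also the projection of $\mathfrak t$ to $\mathfrak g_i\wedge\mathfrak g$, because $\mathfrak g_i\wedge\mathfrak g$ is the sum of all components of $\Lambda^2\mathfrak g$ on which $\mathfrak g_i$ acts nontrivially.

**Lemma 1.** *Condition c) holds if and only if $\mathfrak t_i\subset\operatorname{ad}\mathfrak g_i$. In all cases $\mathfrak t_i\ne0$.*

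*Proof.* The module $(\mathfrak g_i\wedge\mathfrak g)/\operatorname{ad}\mathfrak g_i$ is semisimple and has no invariants, so its first cohomology vanishes. Hence $\mathfrak t_i\subset\operatorname{ad}\mathfrak g_i$ exactly when the class of $t_b$ in this module is a coboundary $[r,\operatorname{ad}\pi b]$. It suffices to check this on generators, where

$$\big\langle(t_{\mathsf b(v)}-[r,\operatorname{ad}Rv])x,y\big\rangle=-\big\langle v,[Sx,Sy]-S[x,y]_r\big\rangle.\tag{10}$$

This proves the first claim.

Suppose $\mathfrak t_i=0$. The same argument gives $r\in\mathfrak g_i\wedge\mathfrak g$ with

$$[\mathsf a(x),\mathsf a(y)]=\mathsf a([x,y]_r),\qquad [Sx,Sy]=S[x,y]_r\qquad(x\in\mathfrak g_i,\ y\in\mathfrak g).$$

So $[\,,]_r$ is a Lie bracket on $\mathfrak g_i$, dual to a Lie bialgebra structure.

*Class ii).* We use an argument of [6]. The image of $S$ is a subalgebra, so $S$ is bijective by (N) and the bracket $[\,,]_r$ is simple. Its Jacobi identity gives $[rx,ry]-r[x,y]_r=-c^2[x,y]$ for some $c\in\mathbb C$. Then $r\pm c$ are nonzero homomorphisms from this bracket to the usual one, hence isomorphisms. If $c\ne0$, then $(r+c)(r-c)^{-1}$ is an automorphism without fixed vectors. If $c=0$, then $r^{-1}$ is an invertible derivation. A simple Lie algebra has neither.

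*Class i).* The dual of any Lie bialgebra structure on a compact simple algebra is solvable, by the classification of these structures [16]. So $S\mathfrak g_i$ is a solvable subalgebra of a compact algebra, and is abelian. Thus $S[x,y]_r=0$ on $\mathfrak g_i$. This says that the block of $r$ in $\Lambda^2\mathfrak g_i$ commutes with every $\operatorname{ad}Rv$, so the block vanishes by (N).

Hence $\mathsf a(\mathfrak g_i)$ is abelian. It acts on $\mathfrak A^1/\mathsf a(\mathfrak g_i)$ by the operators $\operatorname{ad}rx$, so $r\mathfrak g_i$ is abelian too. For $x\in\mathfrak g_i$ and $y\in r\mathfrak g_i$ we get $[Sx,Sy]=S[x,ry]\in S\mathfrak g_i$. Therefore $(\operatorname{ad}Sx)^2Sy=0$, and compactness gives $S[x,ry]=0$. So $ry\in\mathfrak g_i$ commutes with the image of $R$, and $ry=0$. Since $r$ is skew, it follows that $r=0$.

Now $S\mathfrak g_i$ is central in $\mathfrak g'$ and has dimension at most one. The projection of the image of $R$ to $\mathfrak g_i$ then has dimension at most one, contradicting (N). ∎

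The algebra $\mathfrak B$ acts on the jets of $U$. Solve $b_\xi=\partial_Ub$, $b(0)=b$ in formal power series, put $W(\xi)=\pi b(\xi)$, and define

$$X_bU_k=\partial_\xi^k[W,U]\big|_{\xi=0}.$$

On functions of the $U_k$ we have $D_\eta=X_{\mathsf b(V)}$. By (7), $\mathsf a([W,U])=b_\xi+[b,\mathsf a(U)]$, so $X_b$ is an infinitesimal gauge transformation. The commutator of two of these has the parameter $X_bc(\xi)-X_cb(\xi)-[b(\xi),c(\xi)]$, which equals $-[b,c]$ at $\xi=0$. Hence $[X_b,X_c]=-X_{[b,c]}$.

The derivatives $W_m$ of $W$ at $0$ have the following properties.

- For $m\ge1$, $W_m$ equals $t_bU_{m-1}$ plus terms in lower derivatives.
- If $b\in\mathfrak L_k$, then $W_m=0$ for $m<k$, $W_k=\pi\partial_U^kb$, and $W_{k+1}$ depends only on $U$ and $U_1$.

In class ii), $X_bI=\langle t_bU,U\rangle=0$, and likewise $X_bD_\xi^mI=0$. So every $X_b$ preserves the spaces $\mathcal T^k$, and $X_b\in\mathcal T^k$ for $b\in\mathfrak L_k$.

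Let $c\in\mathfrak L_1$ and $t=t_c$, and suppose that $[tU,U]=0$ at a given point $U$. Then $X_cU_k$ does not depend on $U_k$. The derivative of $X_cU_{k+1}$ with respect to $U_k$ is

$$N_k^ty=(k+1)[tU,y]+[ty,U],\qquad y\in T_U\mathcal O,\quad k\ge0.\tag{11}$$

The dependence of (11) on $k$ is the source of the obstruction.

## IV. Obstruction to higher symmetries

We have

$$\mathfrak g_i\wedge\mathfrak g=\operatorname{ad}\mathfrak g_i\oplus(\mathfrak z\wedge\mathfrak g_i)\oplus\mathfrak X\oplus\bigoplus_{j\ne i}\mathfrak g_j\wedge\mathfrak g_i,$$

where $\mathfrak X=0$ in rank one. The nonzero summands are irreducible, and only the first two are isomorphic. By Lemma 1, $\mathfrak t_i$ contains one of the three modules below. In each we select elements $t$ with $[tU,U]=0$ at a given point $U$.

**Case A: the module $\mathfrak X\neq 0$.** Take $t=f\wedge h$ with $f,h\in\mathfrak g_i$ and

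$$[f,h]=[h,U]=0,\qquad\langle h,U\rangle=0,\qquad\langle f,U\rangle=1.$$

Then $tU=h$ and $N_k^t=(k+1)\operatorname{ad}h$. Let $H_i^0$ be the span of all the spaces $[h,H_i]$. We claim that

$$H_i=H_i^0+\sum_{t\in\mathfrak X,\ tU=0}N_k^tH_i^0.\tag{12}$$

In class ii), choose $\chi$ with $\omega(\phi,\chi)=1$, and let $H_\chi$ be the symplectic complement of $\phi$ and $\chi$. Take $f$ proportional to $\chi\,\omega(\chi,\cdot)$ and $h\in sp(H_\chi)$. The spaces $H_\chi$ span $H$, so $H^0=H$.

In class i), take $f$ proportional to $U^{(i)}$ and $h$ in a Cartan subalgebra containing $U^{(i)}$. The complexification of $H_i^0$ contains every root vector $e_\alpha$ with $\alpha(U)\ne0$ and $\alpha$ not proportional to $U^{(i)}$. If $\alpha$ is proportional to $U^{(i)}$, choose a root $\alpha'\ne\alpha$ at an acute angle to $\alpha$, with one of the two roots long. Then $\alpha+\alpha'$ is not a root, so $t=e_\alpha\wedge e_{\alpha'}$ lies in the complexification of $\mathfrak X$. Moreover $tU=0$, and $N_k^te_{-\alpha'}$ is a nonzero multiple of $e_\alpha$. This proves (12).

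**Case B: the module $\mathfrak g_j\wedge\mathfrak g_i$.** Take $t=U^{(j)}\wedge U^{(i)}$. Then $N_k^t=(k+1)\operatorname{ad}(tU)$, which is invertible on $H_i$.

**Case C: the module $\{s\operatorname{ad}x+\gamma\,\zeta\wedge x:x\in\mathfrak g_i\}$.** Here $(s,\gamma)\ne(0,0)$, and $\zeta$ is central with $\langle\zeta,U\rangle=1$. If $\mathfrak z=0$, then $\gamma=0$. Take $x=U^{(i)}$. In class i) the operator

$$N_k^t=(k+1)\gamma\operatorname{ad}U^{(i)}-s(\operatorname{ad}U^{(i)})^2$$

is invertible on $H_i$.

**Lemma 2.** *In class i), and in class ii) when c) fails, $\{X_bU_k:b\in\mathfrak L_k\}=H$ at every point and for every $k\ge1$.*

*Proof.* For $k=1$ we have $X_bU_1=[t_bU,U]$, and we show that these vectors fill each $H_i$.

In Case A, suppose that $y\in\mathfrak g_i$ is orthogonal to $tU$ for all $t\in\mathfrak X$. Then $U^{(i)}\wedge y$ is an inner derivation. A nonzero inner derivation has rank greater than two, so $y$ is proportional to $U^{(i)}$. Thus the vectors $tU$ fill the orthogonal complement of $U^{(i)}$, and their commutators with $U$ fill $H_i$. In Case B use $t=U^{(j)}\wedge x$. In Case C the vectors $[s[x,U]+\gamma x,U]$ fill $H_i$.

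For the induction step, take $b\in\mathfrak L_k$ and $c\in\mathfrak L_1$ with $[t_cU,U]=0$ at the given point. The function $X_bU_{k+1}$ depends only on $U$ and $U_1$, which $X_c$ annihilates there. Hence

$$[X_b,X_c]U_{k+1}=N_k^{t_c}(X_bU_k),\qquad [b,c]\in\mathfrak L_{k+1}.$$

By Cases A–C these vectors span $H$. ∎

**Proof of a) ⇒ c).** As usual in the symmetry approach [17], we examine the two leading coefficients of the symmetry. Let it have order $n\ge2$, and suppose that c) fails.

First, $\mathcal T^nG=0$. Otherwise $D_\xi G$ would have larger order than the right side of the second equation in (3).

Let $\mathbf F=(F,D_\xi F)$, regarded as a tangent vector to the space of pairs $(U,U_1)$. In local coordinates on this space, (3) gives

$$D_\eta\mathbf F=(dX_{\mathsf b(V)})\mathbf F+X_{\mathsf b(G)}.$$

A field $Y\in\mathcal T^n$ annihilates $U$, $U_1$, $V$ and $G$. So the tensor $\Phi:Y\mapsto Y\mathbf F$ satisfies

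$$\sum_kV_{k+1}\frac{\partial\Phi}{\partial V_k}+\operatorname{Lie}_{X_{\mathsf b(V)}}\Phi=0.$$

Differentiating with respect to the highest $V_{k+1}$ shows that $\Phi$ does not depend on any $V_k$. The remaining equation is linear in $V$, and any open part of $\mathcal O'$ spans $\mathfrak g'$. So $\Phi$ is invariant under every $X_{\mathsf b(v)}$, and therefore under every $X_b$.

The first component of $\Phi(Y)$ is $A(YU_n)$. For $Y\in\mathcal T^{n+1}$ we have $\Phi(Y)=(0,A(YU_{n+1}))$.

Fix a jet of order high enough to determine $\Phi$. If $X_c$ vanishes at this jet, then $\Phi$ intertwines the linearizations of $X_c$ there. Lemma 2 supplies such fields. Given $c$ with $[\pi c,U]=0$, we add elements of $\mathfrak L_1,\mathfrak L_2,\dots$ in turn to cancel $X_cU_1,X_cU_2,\dots$. This does not change $\pi c$. If $c\in\mathfrak L_1$ and $[t_cU,U]=0$, the corrections start in $\mathfrak L_2$ and do not change $t_c$ either. We obtain, on $H$,

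$$A\operatorname{ad}h=(\operatorname{ad}h)A\quad\text{if }[h,U]=0,\qquad AN_n^t=N_0^tA\quad\text{if }t\in\mathfrak t,\ [tU,U]=0.\tag{13}$$

For $t=f\wedge h$ in Case A, and for the elements chosen in Cases B and C, the first relation shows that $A$ commutes with $N_0^t$. The second then gives

$$n\,A\operatorname{ad}(tU)=0\quad\text{on }H.$$

Since c) fails, we may take Case A, Case B, or Case C with $\gamma\ne0$. In the last two, $\operatorname{ad}(tU)$ is invertible on $H_i$. In Case A we get $AH_i^0=0$, and then (12) and (13) give $AH_i=0$. In every case $A|_{H_i}=0$, so the symmetry is not higher for $\mathfrak g_i$. ∎

## V. Lax representation and conservation laws

Assume c), with $\mathfrak f=\mathfrak g_i$ of rank at least two. By Lemma 1, $\mathfrak t_i=\operatorname{ad}\mathfrak f$. Let $\widehat{\mathfrak L}=\mathfrak A\oplus\varprojlim\mathfrak B/\mathfrak L_k$ and $\operatorname{gr}_m=\mathfrak L_m/\mathfrak L_{m+1}$. The form is nondegenerate on $\widehat{\mathfrak L}$ and pairs $\operatorname{gr}_m$ with $\operatorname{gr}_{-m-1}$. Also $\operatorname{gr}_0\cong\operatorname{gr}_{-1}\cong\mathfrak g$.

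**Lemma 3.** *There is an orthogonal decomposition into ideals $\widehat{\mathfrak L}=\mathfrak f((z))\oplus\mathfrak Z$. It induces the usual filtration on $\mathfrak f((z))$. The component of $\mathsf a(x)$ in $\mathfrak f((z))$ is $x^{(i)}/z+O(1)$.*

*Proof.* The method is the coordinatization used for root-graded Lie algebras [18].

By (9), the commutator $\Lambda^2\operatorname{gr}_{-1}\to\operatorname{gr}_{-2}$ has kernel $\mathfrak t^\perp$, which contains $\mathfrak X$ and $\mathfrak f\wedge\mathfrak f^\perp$. So $\operatorname{gr}_{<0}$ is the sum of two commuting subalgebras. The one generated by $\mathfrak f$ is a quotient of $z^{-1}\mathfrak f[z^{-1}]$, by (F2). The one generated by $\mathfrak f^\perp$ is a trivial $\mathfrak f$-module. By duality, each $\operatorname{gr}_m$ is the sum of a trivial $\mathfrak f$-module and at most one copy of $\mathfrak f$.

Apply Levi's theorem successively to the quotients $\mathfrak B/\mathfrak L_k$ to lift $\mathfrak f$ to a subalgebra $u_0(\mathfrak f)\subset\widehat{\mathfrak L}_0$. Then

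$$\widehat{\mathfrak L}=(\mathfrak f\otimes K)\oplus\mathfrak Z,$$

an orthogonal sum. Here $\mathfrak Z$ is the centralizer of $u_0(\mathfrak f)$, and $K$ is the space of equivariant maps $\mathfrak f\to\widehat{\mathfrak L}$. The space $K$ is complete, and its graded pieces have dimension at most one. By (F3),

$$[u(x),u'(y)]=(u\circ u')([x,y])+(u*u')(d(x,y))+\langle x,y\rangle\Delta(u,u').$$

The product $\circ$ is symmetric with unit $u_0$. The maps $*$ and $\Delta\in\mathfrak Z$ are skew, and $u*u_0=0$. If $d=0$ we put $*=0$.

For a root vector $e_\alpha$ and a Cartan element $h$, the bracket with $u'(h)$ acts on $e_\alpha\otimes K$ by

$$u\mapsto-\alpha(h)\,u\circ u'+d_\alpha(h)\,u*u',\qquad\text{where } d(e_\alpha,h)=d_\alpha(h)e_\alpha.\tag{14}$$

When $d\neq0$, the linear forms $\alpha$ and $d_\alpha$ are independent.

*Step 1.* The elements $u'(h)$ commute with one another. By (14), the operators $\cdot\circ u'$ and $\cdot*u'$ therefore commute.

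Write $\equiv$ for equality in $\operatorname{gr}$. Choose $u_{\pm1}$ of degree $\pm1$ with $u_{-1}(x)\equiv\mathsf a(x)$ and $[u_{-1}(x),u_1(y)]\equiv u_0([x,y])$. This is possible because $\mathfrak t_i=\operatorname{ad}\mathfrak f$. Put $u_{\pm(m+1)}=u_{\pm m}\circ u_{\pm1}$. Since the two operators commute, $u_{\pm m}*u_{\pm1}=0$.

*Step 2.* We claim that $u_{\pm m}\circ u_{\mp1}\equiv u_{\pm(m-1)}$ and $u_{\pm m}*u_{\mp1}\equiv0$ for $m\geq1$. This holds for $m=1$. If $\alpha+\alpha'$ is a root, then

$$u_{\pm(m+1)}([e_\alpha,e_{\alpha'}])=[u_{\pm m}(e_\alpha),u_{\pm1}(e_{\alpha'})].$$

Commuting this with $u_{\mp1}(h)$ and using the Jacobi identity proves the claim for $m+1$.

So every $u_m$ is nonzero in $\operatorname{gr}_m$, and $M=\cdot\circ u_1$ is bijective on $K$. Identify $K$ with $\mathbb R((z))$ by $z^m=M^mu_0$. The operator $\cdot*z$ commutes with $M$ and kills $u_0$, so it vanishes.

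*Step 3.* For any $u'\in K$ and orthogonal Cartan elements $h,h'$ we now have $[u'(h),z(h')]=0$. If $h$ is not proportional to $\alpha$, we can choose $h'$ with $\alpha(h')\ne0$. By (14), both $\cdot\circ u'$ and $\cdot*u'$ commute with $M$. Evaluating them at $u_0$ gives $u\circ u'=uu'$ and $u*u'=0$.

*Step 4.* An element of $\mathfrak Z$ acts on $K$ by a continuous derivation $\theta(z)\,d/dz$. Define $\varepsilon$ by $(u(x),u_0(y))=\varepsilon(u)\langle x,y\rangle$. Then $\varepsilon(z^{-1})=1$ and $\varepsilon(z^m)=0$ for $m\ge0$. Invariance of the form gives $\varepsilon(\theta\,du/dz)=0$ for all $u$.

If $\theta$ has leading term $cz^m$, the choice $u=z^{-m}$ gives $mc=0$. For elements of $\mathfrak Z\cap\widehat{\mathfrak L}_{-1}$ the value $m=0$ is also excluded, because $\mathfrak f^\perp$ and $\mathfrak f$ commute in $\operatorname{gr}_{<0}$. These elements generate $\mathfrak Z$, so $\mathfrak Z$ commutes with $\mathfrak f\otimes K$. By invariance, $\Delta(u,u')$ is then orthogonal to $\mathfrak Z$, and so $\Delta=0$. ∎

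**Proof of c) ⇒ d).** Let $w(x)$ and $\beta(v)$ be the components of $\mathsf a(x)$ and $\mathsf b(v)$ in $\mathfrak f((z))$. By (7) they satisfy (6) as formal series. After multiplication by $z$, (6) is a finite polynomial system for $zw$ and $\beta$. By Artin's theorem [19], such a system has a convergent solution that agrees with a given formal one to any prescribed order. ∎

**Proof of d) ⇒ c).** Write $w(x)=x^{(i)}/z+w_0x+\cdots$ and $\beta=\beta_0+z\beta_1+\cdots$. The polar part of (6) gives $\beta_0v=(Rv)^{(i)}$. Pairing the constant term with $y\in\mathfrak f$ gives

$$[Sy,Sx]=S\big([y,w_0x]-[w_0^Ty,x]\big)+\beta_1^T[y,x].$$

For $x\in\mathfrak f^\perp$ this is (5), with $rx=w_0x$. For $x\in\mathfrak f$, antisymmetrizing in $x,y$ gives (5), with the diagonal block of $r$ equal to that of $(w_0-w_0^T)/2$. ∎

**Proof of c) ⇒ e).** We use the formal diagonalization of Drinfeld and Sokolov [20], with the formal pair $w,\beta$ of Lemma 3. First we bring $w(U)$ by a local gauge transformation $g$ to the form

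$$\mu\Lambda+\text{terms of higher degree},$$

where $\mu>0$ is a local function and $\Lambda$ is constant, semisimple and homogeneous of negative degree.

*Class i).* Write $U^{(i)}=gJg^{-1}$, and take $\Lambda=J/z$, $\mu=1$ and $\deg z=1$.

*Class ii).* Work where $\tilde I=\langle w_0U,U\rangle-I$ is nonzero. Put $\mu=|\tilde I|^{1/2}$ and $\phi=\mu^{1/2}g\phi_*$ with $\phi_*$ fixed. Grade $\mathfrak f$ by an $sl_2$-triple in which $e=\phi_*\omega(\phi_*,\cdot)$ has degree $2$, and put $\deg z=4$. The part of $\mathfrak f$ of degree $-2$ is spanned by an element $f$ with $\langle f,e\rangle=1$. The constant term of the transformed $w(U)$ has product $\tilde I/\mu=\pm\mu$ with $e$. So $\Lambda=e/z\pm f$.

Since $\mathfrak f((z))=\ker\operatorname{ad}\Lambda\oplus\operatorname{im}\operatorname{ad}\Lambda$, we can solve degree by degree for $\Theta=g\exp y$, with $y$ local and of positive degree, such that

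$$\mathcal H=\Theta^{-1}w(U)\Theta-\Theta^{-1}\Theta_\xi\in\ker\operatorname{ad}\Lambda.$$

Put $\mathcal H'=\Theta^{-1}\beta(V)\Theta-\Theta^{-1}\Theta_\eta$ and

$$\mathcal R=\Theta\Lambda\Theta^{-1}=\frac{U^{(i)}}{\mu z}+O(1).$$

For $n\ge2$ write $z^{1-n}\mathcal R=\mathcal P+\mathcal Q$ with $\mathcal P\in\mathfrak A$ and $\mathcal Q\in\widehat{\mathfrak L}_0$. Pairing (8) with $z^{1-n}\mathcal R$ gives

$$\partial_\eta(\mathcal H,z^{1-n}\Lambda)-\partial_\xi(\mathcal H',z^{1-n}\Lambda)=\langle\pi\mathcal Q,E\rangle-\langle\sigma\mathcal P,E'\rangle.$$

This is a conservation law of the form (4), with $F=[U,\pi\mathcal Q]$. It remains to find its order.

On solutions, the part $\mathcal H''$ of $\mathcal H'$ in $\operatorname{im}\operatorname{ad}\Lambda$ satisfies $D_\xi\mathcal H''=[\mathcal H,\mathcal H'']$. The term of lowest degree shows that $\mathcal H''=0$. Hence $D_\eta\mathcal R=[\mathsf b(V),\mathcal R]$, and so $X_b\mathcal R=[b,\mathcal R]$ for all $b\in\widehat{\mathfrak L}_0$.

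Take $b=z^nx$ with $x\in\mathfrak f$. Then $X_b\in\mathcal T^n$, $X_bU_n\in H_i$, and

$$X_bF=\mu^{-1}[U,[x,U]].$$

This is nonzero for a suitable $x$, so the order is at least $n$. In class ii) there is only one factor and we are done. In class i) each step of the recursion for $y$ adds one derivative, so the order is exactly $n$ and $A|_{H_i}\ne0$. ∎

The implications e) ⇒ b) ⇒ a) are immediate. This completes the proof of Theorem 1.

## VI. $\mathbb Z_2$-reductions of the spinor models

Let $\mathcal C\ne1$ be an involutive automorphism of $\mathfrak g=\mathfrak g'$, with eigenspaces $\mathfrak g_\pm$ and projectors $P_\pm$. In our notation, the pair proposed in [3] is

$$\mathcal U=-\frac U{\lambda-a}-\frac{\mathcal CU}{\epsilon\lambda^{-1}-a},\qquad\mathcal V=\frac V{\lambda+a}+\frac{\mathcal CV}{\epsilon\lambda^{-1}+a},$$

where $\epsilon=\pm1$ and $a\ne0,\pm1$ is real. The residues of its curvature vanish exactly when (2) holds with

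$$R=\frac1{2a}+\frac a{a^2+\epsilon}\,\mathcal C.\tag{15}$$

These are the $\mathbb Z_2$-reduced models of [3]. On their solutions the curvature is independent of $\lambda$, but it is not zero. Evaluating it at $\lambda=0$ gives

$$\mathcal U_\eta-\mathcal V_\xi+[\mathcal U,\mathcal V]=-\frac{[U,\mathcal CV]+[\mathcal CU,V]}{a^2+\epsilon}.$$

So this pair does not establish integrability. To settle the question we consider the larger family

$$R=\rho_+P_++\rho_-P_-+\kappa,\qquad\rho_-\ne0,\tag{16}$$

where $\kappa$ is a skew operator on $\mathfrak g_+$, extended by zero on $\mathfrak g_-$.

**Theorem 2.** *Let $\mathfrak g$ be compact simple, or $sp(2N,\mathbb R)$, or $so(4)$ with $\mathcal C$ exchanging the two ideals. If*

$$[\kappa x,\kappa y]-\kappa[x,y]_\kappa=(\rho_-^2-\rho_+^2)[x,y]\qquad\text{for all }x,y\in\mathfrak g_+,\tag{17}$$

*then the model (16) has the Lax pair*

$$w=(\rho_++\rho_-\tau-\kappa)P_++\nu P_-,\qquad\beta=\Big(\rho_++\frac{\rho_-}\tau+\kappa\Big)P_++\frac\nu\tau P_-\tag{18}$$

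*on the conic $\nu^2=\rho_-(\rho_-\tau^2+2\rho_+\tau+\rho_-)$. If (17) fails, the model has no higher symmetry and no higher conservation law in either direction.*

*Proof.* Put $w=(w_+-\kappa)P_++w_-P_-$ and $\beta=(\beta_++\kappa)P_++\beta_-P_-$ with scalars $w_\pm,\beta_\pm$. On the four products $\mathfrak g_\pm\times\mathfrak g_\pm$, equation (6) becomes

$$w_-\beta_-=\rho_-(w_++\beta_+),\qquad\beta_-(w_+-\rho_+)=\rho_-w_-,\qquad w_-(\beta_+-\rho_+)=\rho_-\beta_-,$$

$$[\kappa x,\kappa y]-\kappa[x,y]_\kappa=\big((w_+-\rho_+)(\beta_+-\rho_+)-\rho_+^2\big)[x,y].$$

Given (17), these are solved by (18).

For the converse, note that $[\mathfrak g_-,\mathfrak g_-]=\mathfrak g_+$, so (N) holds. Suppose there is a higher symmetry. By Theorem 1, (5) holds for all $x,y\in\mathfrak g$. For $so(4)$ we use here that $\mathcal C$ carries the condition for one ideal to the other.

Since $S=\rho_+P_++\rho_-P_--\kappa$, we have

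$$[Sx,Sy]-S[x,y]_{-\kappa}=\rho_+\rho_-[x,y]\qquad(x\in\mathfrak g_+,\ y\in\mathfrak g_-).$$

Comparing this with (5) by means of (10) gives $[r+\kappa,\operatorname{ad}v]\in\operatorname{ad}\mathfrak g$ for all $v\in\mathfrak g_-$. As $\mathfrak g_-$ generates $\mathfrak g$, the class of $r+\kappa$ in $\Lambda^2\mathfrak g/\operatorname{ad}\mathfrak g$ is invariant, and hence zero. An inner part of $r$ can be absorbed into $S'$, so we may take $r=-\kappa$.

Now (5) on $\mathfrak g_-\times\mathfrak g_-$ gives $S'=\rho_-^2$ on $\mathfrak g_+$. Then (5) on $\mathfrak g_+\times\mathfrak g_+$ is exactly (17). The $\eta$-direction replaces $\kappa$ by $-\kappa$ and gives the same equation. ∎

The $\mathbb Z_2$-reduction of the pair (18) is $\nu\to-\nu$. Near $\tau=\infty$ the pair has the form d), so in rank at least two the model has infinitely many conservation laws.

For the coupling (15) we have

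$$\kappa=0,\qquad\rho_-=\frac{\epsilon-a^2}{2a(a^2+\epsilon)}\ne0,\qquad\rho_+^2-\rho_-^2=\frac2{a^2+\epsilon}\ne0.$$

Thus (17) holds only if $\mathfrak g_+$ is abelian. For simple $\mathfrak g$ this means rank one. We obtain the following, for all admissible $a$, $\epsilon$ and $\mathcal C\neq1$.

**i) $\mathbb Z_2$-NJLVL models.** There are no higher symmetries for $N\ge3$. For $N=2$, (18) is a Lax pair.

**ii) $\mathbb Z_2$-GN models.** There are no higher symmetries for $N\ge2$. For $N=1$, (18) is a Lax pair.

**iii) $\mathbb Z_2$-ZM models.** There are no higher symmetries for $N\ge5$, nor for $N=4$ when $\mathcal C$ exchanges the ideals. The remaining cases split into rank-one models, which have Lax pairs.

Equation (17) is the modified classical Yang–Baxter equation on $\mathfrak g_+$. It shows when the models (15) can be repaired by a term $\kappa$. Put $c=|2/(a^2+\epsilon)|^{1/2}$.

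- If $\mathfrak g$ is compact and $a^2+\epsilon<0$, take $\kappa e_{\pm\alpha}=\pm ic\,e_{\pm\alpha}$ for the positive roots $\alpha$ of $\mathfrak g_+$, and $\kappa=0$ on its Cartan subalgebra.
- If $\mathfrak g_+$ is split, as for the GN involutions of [3], and $a^2+\epsilon>0$, take $\kappa e_{\pm\alpha}=\pm c\,e_{\pm\alpha}$ in the same way.
- If $\mathfrak g_+$ is compact and nonabelian and $a^2+\epsilon>0$, no $\kappa$ exists. Otherwise $(\kappa+c)(\kappa-c)^{-1}$ would be an automorphism of $[\mathfrak g_+,\mathfrak g_+]$ without fixed vectors.

For example, let $\epsilon=-1$ and $|a|<1$, and let $\mathcal C$ be conjugation by $\operatorname{diag}(\epsilon_1,\dots,\epsilon_N)$ with $\epsilon_j=\pm1$. The integrable form of the $\mathbb Z_2$-NJLVL model is

$$\partial_\eta\phi_j=i\psi_j\sum_kc_{jk}\psi_k^*\phi_k,\qquad\partial_\xi\psi_j=i\phi_j\sum_kc_{kj}\phi_k^*\psi_k,$$

$$c_{jk}=\frac1{2a}-\frac{a\,\epsilon_j\epsilon_k}{1-a^2}+\frac{i(1+\epsilon_j\epsilon_k)}{\sqrt{2(1-a^2)}}\operatorname{sgn}(k-j).$$

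The last term is the one missing from [3].

**Remark 2.** The pairs (18) are of the known trigonometric $r$-matrix type [6,7]. What is new in Theorem 2 is that (17) is necessary.

## VII. Conclusion

For each flavour factor of rank at least two, the linear system (5) decides whether a quartic spinor model has higher symmetries. A single one, of any order, forces a Lax pair and an infinite series of conservation laws. For the $\mathbb Z_2$-reduced models the condition becomes the modified Yang–Baxter equation (17), which the couplings of [3] violate for every simple algebra of rank at least two.

For factors of rank one we have proved only that (5) is necessary. The relation in (F2) is then cubic, so we expect one further condition. Our statements concern local symmetries and conservation laws of the classical currents on fixed orbits, without explicit dependence on $\xi$ and $\eta$. Nonlocal charges and anticommuting spinors are not treated.
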